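# Range Medians at the Information-Theoretic Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given an unsorted array of $n$ items and a family $Q$ of $k$ intervals, we want the median of every interval. For the hardest families with $k\le n$, this is known to take $\Theta(n\log k)$ comparisons. We determine the cost of *every* family, including the leading constant. Any algorithm needs $\log_2N$ comparisons, where $N$ is the number of ways in which the intervals of $Q$ can be split by their medians. We give a deterministic algorithm that uses $(1+o(1))\log_2N+O(n)$ comparisons. We also show that the worst case is $n\log_2k\pm O(n)$, and attain this bound with a fast algorithm.

## 1 Introduction

One median can be selected with linearly many comparisons [BFPRT73]. When several ranks of one set are wanted, the cost depends on their spacing. For every spacing, it matches the information-theoretic bound up to lower-order and linear terms [DM81, KMMS05]. We prove such a statement for the following problem of Har-Peled and Muthukrishnan [HM08].

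**The $k$-range-medians problem.** We are given an array of $n$ distinct items and a family $Q$ of $k$ intervals of positions, called queries. For each $I\in Q$ we must report its median $m_I$, the element of rank $r_I=\lceil |I|/2\rceil$ in $I$.

The *outcome* of an array records, for each $I\in Q$ and each position of $I$, whether the element there is below, equal to, or above $m_I$. Let $N=N(Q)$ be the number of outcomes over all arrays. All logarithms are binary, and we put
$$\lambda=2+\frac{\log N}{n},\qquad d=\max\Big(2,\Big\lceil \frac1n\sum_{I\in Q}|I|\Big\rceil\Big).$$

**Examples.** The number of queries says little about $N$. Disjoint intervals have $\log N=O(n)$. So do the heavily overlapping intervals $[i,n+1-i]$ for $i\le\sqrt n$, whose medians all lie among the middle $O(\sqrt n)$ values. The family of all dyadic intervals has $\log N=O(n\log\log n)$, by Theorem 1.2 below. In each case $n\log k$ can be of order $n\log n$.

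Har-Peled and Muthukrishnan solved the problem in $O(n\log k+k\log k\log n)$ time, and exhibited a family requiring $\Omega(n\log k)$ comparisons. Gfeller and Sanders [GS09] improved the time to $O(n\log k+k\log n)$. Brodal et al. [BGJS11] obtained $O(\log n/\log\log n)$ time per query after $O(n\log n)$ preprocessing, and this query time is optimal for near-linear space [JL11]. For comparisons, these results give $\Theta(n\log\min(k,n))$. That bound is tight only for the hardest families, and only up to a constant factor. We remove both restrictions.

**Theorem 1.1.** *There is a deterministic algorithm that, for every family $Q$ and every array, finds all the medians using at most*
$$\log N+O(n\lambda^{2/3})$$
*comparisons. Every algorithm, even one designed for this particular $Q$, needs $\log N$ comparisons in the worst case.*

Let $\mathrm{OPT}(Q)$ be the worst-case cost of the best algorithm for $Q$. Our cost is then at most $(1+\varepsilon)\mathrm{OPT}(Q)+O(n/\varepsilon^2)$, for all $0<\varepsilon\le1$ simultaneously. After deleting positions that lie in no query of length at least two, we have $\mathrm{OPT}(Q)\ge n/2$, so the cost is also $O(\mathrm{OPT}(Q))$.

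Theorem 1.1 counts comparisons only. Its algorithm needs $Q$ in advance, and may spend exponential time choosing what to compare. For the sharp worst-case bound we also have a fast algorithm. Note that $d\le k$ when $k\ge2$.

**Theorem 1.2.** *The problem can be solved deterministically with $n\log d+O(n)$ comparisons in $O(n\log d+k\log^2d)$ time, even online if $d$ is known. For all $2\le k\le n$, some family of at most $k$ intervals requires $n\log k-O(n)$ comparisons.*

We use Fredman's idea of weighting a binary search by the number of remaining possibilities [Fre76] (see also [MY13]). Fredman's theorem identifies a permutation from a known set. It does not apply directly here, since an outcome is only a partial order, and we do not know beforehand which pairs it orders. The main task is to find the medians while learning almost nothing else. Our sampled lists descend from [MP80], fractional cascading [CG86] and the relaxed sorting of [HM08]. The last step is a special case of local sorting [GKKS93].

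Below, inequalities between elements refer to values, while "left" and "right" refer to positions.

## 2 The Lower Bound

**Claim 2.1.** *Any algorithm for $Q$ needs $\log N$ comparisons in the worst case.*

*Proof.* Consider a leaf of the decision tree that reports $x$ as the median of $I$. Suppose some $y\in I$ is incomparable with $x$ in the partial order known at this leaf. Then $x$ and $y$ are adjacent in some linear extension. Exchanging them gives another input reaching the same leaf, in which $x$ has a different rank in $I$. This is impossible. So the leaf determines the outcome, and there are at least $N$ leaves. ∎

We repeatedly use the following consequence of $(s/e)^s\le s!\le s^s$. If $s=\sum_j s_j$, then
$$\log\frac{s!}{\prod_j s_j!}\ \ge\ \sum_j s_j\log\frac{s}{s_j}-2s.\tag{1}$$

**Lemma 2.2.** *For $2\le k\le n$, some family of at most $k$ intervals has $\log N\ge n\log k-O(n)$.*

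*Proof.* Let $g=\lceil n/k\rceil$. For each positive multiple $c\le n$ of $g$, take the longest interval $I_c$ centered at $c$. Partition the first $\lceil n/2\rceil$ positions into blocks by intersecting them with the intervals $[2^j,2^{j+1})$. Partition the other positions in the same way from the right end. Then $I_c$ contains the block of $c$.

Consider the permutations of $1,\dots,n$ that map every block to itself. In each of them, the median of $I_c$ has value $c$. So the outcome tells between which consecutive multiples of $g$ each value lies. By (1),
$$\log N\ge\sum_B|B|\log\frac{|B|}g-2n=n\log\frac ng-\sum_B|B|\log\frac n{|B|}-2n.$$
Apart from two truncated blocks, the block sizes are geometric, so the last sum is $O(n)$. ∎

This proves the lower bounds in both theorems. The remaining lemmas of this section show that whatever causes waste in our algorithm also forces $N$ to be large.

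**Definition.** Fix an array and an interval $B$ of positions. Each query $I\supseteq B$ *cuts* the sorted order of $B$ into the elements $\le m_I$ and the rest. The nonempty pieces formed by all these cuts are the *cells* of $B$.

The outcome determines the cells and their order. Partition the array into consecutive blocks of length $b$, the last possibly shorter, and put
$$F(b,K)=\sum_{B}\ \sum_{\text{cells }c\text{ of }B}\min(|c|,K).$$

**Lemma 2.3.** *For every array and $2K\le b\le n$, we have $F(b,K)=O(n\lambda/\log(b/K))$.*

*Proof.* Let $M_B=|B|!/\prod_c|c|!$. Mark each block independently with probability $1/2$. Keep a query if it contains every marked block that it meets. Define $M'_B$ like $M_B$, using only the cuts of kept queries.

Permuting values inside the marked blocks does not change the median value of a kept query. Hence $N\ge\prod_{B\text{ marked}}M'_B$.

Insert the cuts of $B$ in a fixed order. A cut that splits a piece into sizes $a$ and $a'$ adds $\log\binom{a+a'}a$ to $\log M_B$. Omitting earlier cuts can only increase this term. For any one cut, the probability that $B$ is marked and the cut is kept is at least $1/8$. Taking expectations gives $\sum_B\log M_B\le8\log N$. By (1),
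$$\sum_B\sum_c|c|\log(|B|/|c|)\le8n\lambda.$$

Put $t=b/K$. Cells of size at least $K\sqrt t$ contribute at most $n/\sqrt t$ to $F$. A last block shorter than $b/t^{1/4}$ contributes at most $n/t^{1/4}$. All other cells have $|B|/|c|\ge t^{1/4}$, so their total size is at most $32n\lambda/\log t$. ∎

Lemma 2.3 says nothing about blocks that a query covers only in part. We treat these next.

**Lemma 2.4.** *Let $h\ge1$ be an integer and $\beta=2^{\lfloor h/4\rfloor}$. Only $O(n\lambda/\sqrt h)$ positions are within distance $\beta$ of an endpoint of a query with $2^h<|I|\le2^{2h}$.*

*Proof.* We may assume that $h$ is large and $2^h<n$. By symmetry, it suffices to treat left endpoints. Take a maximal set $Q_0$ of such queries whose left endpoints are pairwise at least $\beta$ apart. We must show that $\beta|Q_0|=O(n\lambda/\sqrt h)$.

*Grouping the queries.* Shift the dyadic grid at random. The *core* of a grid interval is its middle eighth. Attach a query $I\in Q_0$ with $2^{s-2}<|I|\le2^{s-1}$ to a grid interval $J$ of length $2^s$ if the core of $J$ lies strictly between the endpoints of $I$. This implies $I\subseteq J$, and each query is attached with probability at least $1/8$. Fix a shift that attaches at least $|Q_0|/8$ queries, and let $Q_J$ be the set attached to $J$.

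The intervals $J$ with $Q_J\ne\emptyset$ have at most $h$ different lengths and lie in a range of $9n$ positions. Extend the array to this range, which does not change $N$. Discard every $J$ with $|Q_J|<2^{h/2}$. This removes only $O(n2^{-h/4})$ from $\sum_J\beta|Q_J|$. Call the remaining intervals *hosts*.

Put $q=\lceil\sqrt h\rceil$, and divide each host $J$ into $2^q$ *parts* of length $\mu_J=|J|/2^q$. Let $U_J$ be the union of the parts containing a left or right endpoint of a query in $Q_J$. It is disjoint from the core. Let $V_J$ consist of the first $\min(|U_J|,|J|/8)$ positions of the core. The *support* of $J$ is $U_J\cup V_J$. It is a union of parts, of total size at most $2|U_J|$.

*One host.* We label the positions of $J$ low, free or high. Low elements will be below all free elements, and high elements above them.

Let $\gamma\in\{\beta,\mu_J\}$, and suppose that $g$ grid intervals of length $\gamma$ contain left endpoints of $Q_J$. Since $g\gamma\le|U_J|\le8|V_J|$, the integer $p=\min(g,|V_J|/\gamma)$ is at least $g/8$. Choose $p$ of these intervals, $A_1,\dots,A_p$ from left to right, and label as follows.

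- All of $A_1,\dots,A_p$ is low.
- The first $p\gamma/2$ positions of $V_J$ are free, and the next $p\gamma/2$ are high.
- In the rest of the support, every grid interval of length two reads low, high.
- Every part outside the support has one low half and one high half.

In a query starting in $A_a$, the number of low positions minus the number of high positions is $(p-a)\gamma-p\gamma/2+\theta$, where $1\le\theta\le\gamma+1$. So the number of free elements not exceeding its median is
$$\lceil(a\gamma-\theta)/2\rceil\in[(a-1)\gamma/2,\ a\gamma/2].$$
Thus $Q_J$ splits the free elements into groups of fixed sizes at most $\gamma$, however the low and high elements are ordered among themselves. The outcome reveals the group of each free position. By (1), for large $g$ the logarithm of the number of such assignments is $\Omega(g\gamma\log g)$. The mirror construction works for right endpoints.

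We may take $\gamma=\beta$ and $g=|Q_J|\ge2^{h/2}$. On one of the two sides, we may instead take $\gamma=\mu_J$ and $g\ge|U_J|/(2\mu_J)$. The better choice gives $2^{G_J}$ distinguishable assignments, where for an absolute constant $c>0$,
$$G_J\ge c\cdot\max\Big(h\beta|Q_J|,\ \ q\big(|U_J|-2^{-q/2}|J|\big)\Big).\tag{2}$$

*Many hosts.* Say that hosts $J\subsetneq J'$ *conflict* if $|J|\ge\mu_{J'}$ or if $J$ lies in the support of $J'$. If they do not conflict, then $J$ is entirely low or entirely high in the labelling of $J'$, so any order on $J$ is compatible with that labelling. For a conflict-free set of hosts, we can therefore choose the assignments independently, working from small hosts to large ones. Such a set has $\sum G_J\le\log N$.

Call a host *light* if it lies in the supports of at most $q$ larger hosts, and *heavy* otherwise. A light host conflicts with at most $2q$ larger hosts. Greedy coloring from large to small splits the light hosts into $2q+1$ conflict-free sets. Hence $\sum_{J\text{ light}}G_J\le(2q+1)\log N$. Using (2) and $\sum_J|J|\le9nh$, we get
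$$\sum_{J\text{ light}}\beta|Q_J|=O(n\lambda/\sqrt h),\qquad\sum_{J\text{ light}}|U_J|=O(n\lambda).$$

A heavy host $J$ lies in the supports of a chain of more than $q$ larger hosts. The $q$ largest of them are light, because a support containing one of them also contains $J$. So the union of the heavy hosts has size at most $(2/q)\sum_{J\text{ light}}|U_J|=O(n\lambda/\sqrt h)$. The queries attached to heavy hosts start in distinct grid intervals of length $\beta$ inside this union. Thus $\sum_{J\text{ heavy}}\beta|Q_J|=O(n\lambda/\sqrt h)$ as well. ∎

The *level* $\ell(I)$ of a query is the least integer $\ell\ge0$ with $|I|\le2^{\ell^3}$. Put $W_I=64\cdot3^{\ell(I)}$. An element $x\in I$ is *near* for $I$ if its rank in $I$ differs from $r_I$ by at most $2W_I$. Let $\nu(x)$ be the largest level of a query for which $x$ is near, or $0$ if there is none.

**Lemma 2.5.** *For every array, $\sum_x\nu(x)=O(n\lambda^{2/3})$.*

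*Proof.* Let $h$ be a power of two with $2^h<n$, and consider the queries with $2^h<|I|\le2^{2h}$. They have level $O(h^{1/3})$, so $W_I=2^{O(h^{1/3})}$. Use blocks of length $\beta=2^{\lfloor h/4\rfloor}$, and let $x$ be near for such a query $I$.

If the block of $x$ lies inside $I$, then $x$ is among the $2W_I+1$ smallest or largest elements of its cell. Otherwise $x$ is within distance $\beta$ of an endpoint of $I$. By Lemmas 2.3 and 2.4, there are $O(n\lambda/\sqrt h)$ such $x$ (for bounded $h$ this is trivial). Therefore
$$\sum_x\nu(x)\le n+\sum_{h=1,2,4,\dots}O\big(h^{1/3}\min(n,\,n\lambda/\sqrt h)\big).$$
The terms decrease geometrically on both sides of $h=\lambda^2$. ∎

## 3 Our Algorithm

A *search* finds the place of one element in a list whose sorted order is already known. The *transcript* of a run is the sequence of answers to its searches. We use the following form of Fredman's argument [Fre76], proved in Appendix A.

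**Theorem 3.1.** *Suppose a deterministic procedure accesses the array only by searches, makes at most $T$ of them, and has at most $M$ possible transcripts. Then it can be simulated with $\log M+2T$ comparisons.*

We begin with the fast algorithm, which is simpler and does not need this tool.

### 3.1 A Simple Algorithm

A block of *tier* $j$ has length $4^jd$, except that the last one may be shorter. The list of a tier-0 block is the block in sorted order. The list of a higher block is obtained by merging the even-numbered entries of the lists of its at most four children. We also merge the lists of every two adjacent blocks of the same tier. For each prefix of a merged list, we store how many entries came from each source.

The lists of tier $j$ have total length at most $n/2^j$. So all this takes $n\log d+O(n)$ comparisons. On the ranks in each tier-0 block we build a wavelet tree, which supports range counting and range selection in $O(\log d)$ time (see [GPT09, GS09]). The preprocessing time is $O(n\log d)$.

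Given a query $I$, let $j\ge0$ be least with $|I|\le4^jd$. Take the merged list of the at most two tier-$j$ blocks meeting $I$, and add sentinels $\pm\infty$. For an entry $t$ of this list, we estimate the number of entries $\le t$ in every list beneath it.

If a child supplies $s$ of its parent's entries $\le t$, then its own count is $2s$ or $2s+1$. Propagating the first option downward gives lower bounds. Propagating the second, capped at the list length, gives upper bounds. The total gap between the bounds at tier $i$ is at most twice the total at tier $i+1$, plus $2\cdot4^{j-i}$. At tier 0 the bounds define prefixes of the sorted blocks. Within the tier-$j$ blocks, their unions satisfy
$$P(t)\subseteq\{x:x\le t\}\subseteq P'(t),\qquad|P'(t)\setminus P(t)|\le E:=4^{j+1}.$$

For a tier-$i$ block $B$, the size of $P(t)\cap B$ is $2^i$ times the lower bound for $B$. So advancing $t$ by one entry adds at most $2^j$ elements to $P(t)$. Also, $f(t)=|P(t)\cap I|$ can be computed in $O(j+\log d)$ time by descending toward the two endpoints of $I$.

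By binary search, find the last $t_1$ with $f(t_1)<r_I-E$ and the first $t_2$ with $f(t_2)\ge r_I$. Use $-\infty$ and $+\infty$, respectively, if they do not exist. Then $t_1<m_I\le t_2$. The median is therefore the element of rank $r_I-f(t_1)$ in $I\cap(P'(t_2)\setminus P(t_1))$. This set has $O(4^j)$ elements, and can be listed in $O(4^j\log d)$ time.

If $j=0$, the order of this set is already known. Otherwise we select from it with $O(4^j)=O(|I|/d)$ comparisons, which sums to $O(n)$ over all queries. A query takes $O(\log^2d+4^j\log d)$ time. Together with Lemma 2.2, this proves Theorem 1.2.

### 3.2 Our Main Algorithm

We give a procedure with $O(n\lambda^{2/3})$ searches, whose transcript can be recovered from the outcome and $O(n\lambda^{2/3})$ further bits. Its first stage brackets the medians, and its second stage finds them exactly.

**Lists.** Let $b_i=2^{i^3}$ and $K_i=128\cdot6^i$, and let $L$ be least with $b_L\ge n$. For $0\le i\le L$, partition the array into *level-$i$ blocks* of length $b_i$, the last possibly shorter.

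Every element has a *height*, initially 0. For a level-$i$ block $B$, let $\mathcal L(B)$ be the sorted list of its elements of height at least $i$. We maintain these lists, together with the interleaving of the lists of any two adjacent blocks of the same level. Initialization takes $n-1$ searches. *Promoting* an element, which raises its height by one, takes at most three.

**Estimates.** Put $x_0^+=x_0^-=x$. If $B$ is the level-$i$ block of $x$, let $x_{i+1}^+$ be the smallest element of $B$ that has height greater than $i$ and is $\ge x_i^+$. If there is none, let $x_{i+1}^+=+\infty$. Define $x_{i+1}^-$ symmetrically. These values can be read from the lists.

When discussing a query $I$, we write $r,W,\ell$ for $r_I,W_I,\ell(I)$, and $x^\pm$ for $x_\ell^\pm$. Thus $x^-\le x\le x^+$. Since $I$ meets at most two level-$\ell$ blocks, the relative order of all the $x^\pm$ with $x\in I$ is known.

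Call $I$ *long* if $|I|>2W$. For a long query, let $t^-$ be the $(r-W)$th smallest of the values $x^-$, and $t^+$ the $(r+W)$th smallest of the values $x^+$. Here $x$ ranges over $I$ and values are counted with multiplicity. The elements of $I$ of ranks $r-W,\dots,r+W$ lie in $[t^-,t^+]$. Define
$$Z_I=\{x\in I:\ x^+\ge t^-\text{ and }x^-\le t^+\}.$$

**The first stage.** Apply the following rules in some fixed order until neither applies, recomputing the estimates after every promotion. In both rules, $B$ is a block of level $i<L$.

- **(R1)** If three consecutive entries of $\mathcal L(B)$ have height exactly $i$, promote the middle one.
- **(R2)** If a long query $I\supseteq B$ has $\ell(I)>i$ and $|Z_I\cap B|\le K_i$, and some element of $Z_I\cap B$ has height exactly $i$, promote that element.

Testing the rules needs no searches. The stage ends because heights are bounded.

**Lemma 3.2.** *After the first stage, for every long query $I$ and every $t\in[t^-,t^+]$, at most $W/4$ elements $x\in I$ satisfy $x^-\le t\le x^+$.*

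*Proof.* Let $a$ be the maximum of this count over $t\in[t^-,t^+]$. Since (R1) does not apply, induction shows that an entry of a level-$i$ list equals $x_i^+$ for at most $3^i$ elements $x$.

Fix $t$, and let $x\in I$ satisfy $x<t\le x^+$. For some $i<\ell$ we have $y:=x_i^+<t\le x_{i+1}^+$. Let $B$ be the level-$i$ block of $x$. All entries of $\mathcal L(B)$ in $[y,t)$ have height $i$, so $y$ is one of the last two entries below $t$. Hence $B$ accounts for at most $2\cdot3^i$ such $x$.

If $B\subseteq I$, then $y\in Z_I$, because $y^+=x^+\ge t$ and $y^-\le y<t$. As (R2) does not apply, $|Z_I\cap B|>K_i$. At most two level-$i$ blocks meet $I$ without lying inside it. So at most $2+|Z_I|/K_i$ blocks of level $i$ occur. Adding the symmetric case $x>t$ and the case $x=t$ gives
$$a\le1+\sum_{i<\ell}4\cdot3^i\Big(2+\frac{|Z_I|}{K_i}\Big)\le\frac{W+|Z_I|}{16}.$$

At least $r-W$ elements of $I$ have $x^-\le t^-$, and all but at most $a$ of them have $x^+<t^-$. At least $|I|-r-W+1$ have $x^+\ge t^+$, and all but at most $a$ of them have $x^->t^+$. Thus $|Z_I|\le2W+2a$. The two inequalities give $14a\le3W$. ∎

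**Lemma 3.3.** *After the first stage, for every long query $I$ we can name, without further searches, two elements of $I$ whose ranks lie in $(r-2W,r]$ and $(r,r+2W]$, respectively.*

*Proof.* For $y\in I$ we know the numbers
$$\mathrm{lo}(y)=\#\{x\in I:x^+<y^-\},\qquad\mathrm{hi}(y)=\#\{x\in I:x^-\le y^+\},$$
and the rank of $y$ lies in $(\mathrm{lo}(y),\mathrm{hi}(y)]$. It suffices to show that these numbers certify the required ranks for some two elements.

Let $\tau_j$ be the element of rank $j$ in $I$, and put $a=W/4$. There are $3a-1>2a$ elements of $I$ strictly between $\tau_{r-W}$ and $\tau_{r-a}$. By Lemma 3.2, one of them satisfies $\tau_{r-W}<y^-\le y^+<\tau_{r-a}$. By the same lemma, $\mathrm{lo}(y)\ge r-W-a$ and $\mathrm{hi}(y)\le r$. Using $\tau_{r+a}$ and $\tau_{r+W}$ instead gives an element with $\mathrm{lo}(y)\ge r$ and $\mathrm{hi}(y)\le r+W+a$. ∎

**Lemma 3.4.** *The first stage makes $O(n\lambda^{2/3})$ searches. Given the outcome, its transcript can be described with $O(n\lambda^{2/3})$ bits.*

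*Proof.* Consider the promotions from height $i$ in a level-$i$ block $B$.

Suppose (R2) promotes $y$ because of $I$, and $y\le m_I$. At that moment, every $x\in B$ with $y\le x\le m_I$ has $x_i^+\ge y=y_i^+$, and hence $x^+\ge y^+\ge t^-$. It also has $x^-\le m_I\le t^+$, so $x\in Z_I$. Thus $y$ is among the $K_i$ largest elements of its cell. Symmetrically, if $y>m_I$ then it is among the $K_i$ smallest. So (R2) promotes at most $2K_i$ elements of each cell.

Rule (R1) cannot have promoted two adjacent entries of the final list $\mathcal L(B)$, since the earlier promotion would prevent the later one. It also cannot have promoted the first entry.

Let $p_i$ be the number of elements of final height at least $i$, with $p_{L+1}=0$. We have shown that $p_{i+1}\le p_i/2+F(b_i,2K_i)$ for $i<L$. Lemma 2.3 and induction give $p_i=O(n\lambda/i^3)$ for $i\ge1$. Also $p_i\le n$. Splitting the sum at $i=\lambda^{1/3}$ yields
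$$\sum_{i\ge0}(i+1)p_i=O(n\lambda^{2/3}).\tag{3}$$
This bounds the number of searches.

To describe the transcript, it is enough to describe the final lists and the interleavings of adjacent lists, since the stage can then be replayed. First write all heights in unary, using $\sum_ip_i$ bits.

Next proceed through the levels $i=1,\dots,L$. The outcome gives the ordered cells of each level-$i$ block $B$. It remains to order the $s$ entries of $\mathcal L(B)$ within each cell.

- If $s\le8K_i$, write down their order, using $O(i)$ bits per entry.
- If $s>8K_i$, go through them in sorted order and name the level-$(i-1)$ sub-block of each, using at most $3i^2$ bits per entry. This suffices because the lists of level $i-1$ are already described.

In a cell of the second kind, at most $(s+1)/2+2K_i\le7s/8$ entries were promoted from height $i$. So such cells hold at most $8(p_i-p_{i+1})$ entries at level $i$ altogether.

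Finally, the interleavings cost two bits per list entry. The total is
$$O\Big(\sum_i(i+1)p_i+\sum_ii^2(p_i-p_{i+1})\Big),$$
which is $O(n\lambda^{2/3})$ by summation by parts and (3). ∎

**The second stage.** A *request* is a pair $(y,I)$ in which $y$ is near for $I$. To *serve* it is to learn how $y$ compares with every element of $I$.

**Lemma 3.5.** *Any set of requests can be served with $2n$ searches. Given the requests and the outcome, the answers can be described with $O(n\lambda^{2/3})$ bits.*

*Proof.* For each requested element $y$, let $I_y$ be an interval requested with $y$ that reaches farthest to the right. Scan the array from left to right. At $x$, let $A_x$ be the set of requested elements $y$ to the left of $x$ with $x\in I_y$.

The order of $A_x$ is already known: if $y,y'\in A_x$ and $y$ is left of $y'$, then $y\in A_{y'}$. So one search places $x$ in $A_x$. This scan and its mirror image serve all requests.

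The answer at $x$ is $\#\{y\in A_x:y<x\}$, while the outcome determines $\#\{y\in A_x:m_{I_y}<x\}$. Let $D_x$ be the set of $y\in A_x$ for which the value of $x$ lies between $y$ and $m_{I_y}$, inclusive. The two counts differ by at most $|D_x|$. We record their difference in a self-delimiting code of length $O(1+\log(1+|D_x|))$.

Put $\varphi(x)=\sum_{y\in D_x}3^{-\ell(I_y)}$. Since $y$ is near for $I_y$, it belongs to at most $2W_{I_y}$ of the sets $D_x$. Hence $\sum_x\varphi(x)\le128n$. Moreover, if $y\in D_x$ then $x$ is near for $I_y$, so $|D_x|\le3^{\nu(x)}\varphi(x)$. By Lemma 2.5,
$$\sum_x\log(1+|D_x|)\le\sum_x\big(\nu(x)\log3+\log(1+\varphi(x))\big)=O(n\lambda^{2/3}).$$
The mirror scan is described in the same way. ∎

*Proof of Theorem 1.1.* Run the first stage, and then use Lemma 3.5 twice.

The first time, request the two elements of Lemma 3.3 for each long query $I$. We learn which elements of $I$ lie between them, inclusive. All of these are near for $I$, and one of them is $m_I$.

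The second time, request all these elements. Also request every element of every query that is not long; these are near too. We learn the rank of each requested element in its query, and hence all the medians.

Each set of requests is determined by the preceding transcript. By Lemmas 3.4 and 3.5, the procedure makes $O(n\lambda^{2/3})$ searches and has at most $N\cdot2^{O(n\lambda^{2/3})}$ transcripts. Theorem 3.1 gives the upper bound, and Claim 2.1 gives the lower bound. ∎

## 4 Concluding Remarks

For every family of intervals, the number of outcomes determines the comparison complexity of range medians, up to lower-order and linear terms. We leave three questions open.

- Do $\log N+O(n)$ comparisons always suffice? Theorem 1.2 achieves this for the hardest families, but our general bound has the larger error term $O(n\lambda^{2/3})$.
- Can the bound of Theorem 1.1 be attained in polynomial time, or online? The weights in Theorem 3.1 are the only superpolynomial part of the algorithm.
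- Does the theorem hold when each query asks for an arbitrary rank? The balancing of low and high elements in Lemma 2.4 is specific to medians.

## References

- [BFPRT73] M. Blum, R. Floyd, V. Pratt, R. Rivest, R. Tarjan. Time bounds for selection. *J. Comput. Syst. Sci.*, 1973.
- [BGJS11] G. Brodal, B. Gfeller, A. Jørgensen, P. Sanders. Towards optimal range medians. *Theor. Comput. Sci.*, 2011.
- [CG86] B. Chazelle, L. Guibas. Fractional cascading I. *Algorithmica*, 1986.
- [DM81] D. Dobkin, J. I. Munro. Optimal time minimal space selection algorithms. *J. ACM*, 1981.
- [Fre76] M. Fredman. How good is the information theory bound in sorting? *Theor. Comput. Sci.*, 1976.
- [GKKS93] W. Goddard, C. Kenyon, V. King, L. Schulman. Optimal randomized algorithms for local sorting and set-maxima. *SIAM J. Comput.*, 1993.
- [GM59] E. Gilbert, E. Moore. Variable-length binary encodings. *Bell Syst. Tech. J.*, 1959.
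- [GPT09] T. Gagie, S. Puglisi, A. Turpin. Range quantile queries: another virtue of wavelet trees. *SPIRE*, 2009.
- [GS09] B. Gfeller, P. Sanders. Towards optimal range medians. arXiv:0901.1761.
- [HM08] S. Har-Peled, S. Muthukrishnan. Range medians. *ESA*, 2008. arXiv:0807.0222.
- [JL11] A. Jørgensen, K. Larsen. Range selection and median: tight cell probe lower bounds and adaptive data structures. *SODA*, 2011.
- [KMMS05] K. Kaligosi, K. Mehlhorn, J. I. Munro, P. Sanders. Towards optimal multiple selection. *ICALP*, 2005.
- [MP80] J. I. Munro, M. Paterson. Selection and sorting with limited storage. *Theor. Comput. Sci.*, 1980.
- [MY13] S. Moran, A. Yehudayoff. A note on average-case sorting. ECCC Report TR13-106, 2013.

## Appendix A: Simulating searches by comparisons

We prove Theorem 3.1. Gilbert and Moore [GM59] showed that for positive weights $w_1,\dots,w_s$ with sum $w$, there is an ordered binary tree with $s$ leaves whose $j$th leaf has depth at most $\log(w/w_j)+2$.

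At each search, weight every answer by the number of complete transcripts that extend the current partial transcript with that answer. These weights can be computed by running the procedure on all $n!$ orders, without accessing the input. Omit the answers of weight zero, and build the tree on the others in list order. Each branching of the tree is decided by comparing the searched element with one list entry.

The weight of the answer obtained equals the total weight at the next search. So the logarithmic terms telescope to at most $\log M$, and the additive terms sum to at most $2T$. ∎
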